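# What Cutting Feedback Can and Cannot Protect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut inference is meant to keep inference about a trusted module valid however badly a suspect module is specified. We determine when this is possible, and how much information survives, for independent units described by an arbitrary directed acyclic graph with latent nodes. A graphical rule singles out a collection of *protected* modules. These can be learned with finite-sample guarantees that are uniform over the suspect mechanisms. Locally, no procedure justified by the graph can learn more. For continuous variables the rule is stricter than causal identifiability, because suspect nodes can behave as if they shared a latent variable that is absent from the graph. We derive the resulting information bound. For discrete observations we construct a posterior that attains it, and we extend this posterior to any number of modules. The existing cut distribution is optimal when trusted and suspect nodes share no unit-level latent variable. Otherwise it can be inefficient, or inconsistent even in a correctly specified model.

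## 1 Introduction

A joint Bayesian model lets an error in one component spread to all the others. Cut inference tries to stop this by inferring trusted modules without feedback from suspect ones (Liu et al., 2009; Plummer, 2015; Jacob et al., 2017). For two modules, its large-sample behaviour and its relation to the full posterior have been studied in detail (Carmona and Nicholls, 2020; Pompe et al., 2021; Frazier and Nott, 2023). Liu and Goudie (2025) define modules and cut distributions for an arbitrary directed acyclic graph (DAG) and justify them by a Kullback–Leibler argument. They leave the statistical theory of the general case open. Li (2023) describes a wider family of constructions.

These works say how to cut. They do not say, for a general DAG, whether cutting achieves its purpose or whether it discards more than it must. We answer three questions.

1. *What can be learned when the suspect mechanisms are arbitrary?* The answer is the collection of protected modules (Theorem 1).
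2. *How precisely?* We give the information bound and show that it is degenerate exactly in the directions where the protected modules carry no information (Theorem 2).
3. *By which posterior?* For discrete observations an explicit posterior attains the bound, and its multiple-module version is asymptotically calibrated (Theorems 3 and 4).

Our starting point is that the likelihood of a Liu–Goudie module is a c-factor in the sense of Tian and Pearl (2002). The identifiable c-factors are known (Huang and Valtorta, 2006; Shpitser and Pearl, 2006; Richardson et al., 2023), and Subbaswamy et al. (2019) use them to build predictors that are stable under changes of mechanism. Evans (2018) shows that they yield all equality constraints of discrete latent variable models. Efficiency in such models is studied by Bhattacharya et al. (2022), Nabi et al. (2026) and Wei (2026).

Cutting feedback differs from these problems in two ways. Only the suspect mechanisms are unknown, so a lower bound may vary nothing else. Also, a guarantee must hold uniformly over those mechanisms, and this changes the graph on which the answer is computed.

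We borrow several tools. Our sign construction adapts the parity constructions of Shpitser and Pearl (2006) and Evans (2018). In the discrete case, Lemma 2 is a variant of the parametrisation of Evans and Richardson (2019). The use of weak limits goes back to Le Cam and Schwartz (1960). Robins and Ritov (1997) and Shah and Peters (2020) showed, in particular problems, that rough dependence on a continuous variable defeats uniform inference. Appendix A contains the proofs.

## 2 Methods

### 2.1 Notation and definitions

We observe $n$ independent, identically distributed units. Each is described by a DAG $G$ with observed nodes $V$ and latent nodes $L$. The *mechanism* of a node is its conditional distribution given its parents. Latent nodes take values in arbitrary standard Borel spaces.

Each observed node $v$ has a reference probability measure $\lambda_v$, and its mechanism is a density with respect to $\lambda_v$. The node is *discrete* if $\lambda_v$ is uniform on a finite set of at least two points. It is *continuous* if $\lambda_v$ is non-atomic on a standard Borel space, which we identify with $[0,1]$ under Lebesgue measure. Every observed node is of one of these types, and $\lambda=\prod_v\lambda_v$. A *cell* of level $N$ fixes the discrete coordinates and the first $N$ binary digits of each continuous coordinate. A *step function* of level $N$ is constant on such cells.

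The observed nodes are split into a trusted set $A$ and a suspect set $S$. A *model* specifies mechanisms $k_{w,\theta}$ for $w\in A\cup L$, with $\theta$ in a compact set $\Theta\subset\mathbb R^d$. We assume that:

- for each value of the parents, $k_{w,\theta}$ is continuous in $\theta$ in total variation;
- the mechanisms of nodes in $A$ are uniformly bounded away from $0$ and $\infty$.

The suspect mechanisms $\sigma=(\sigma_s)_{s\in S}$ range over the set $\Sigma$ of all measurable conditional densities with values in $[\kappa,1/\kappa]$, for a fixed $\kappa\in(0,1)$. We call $\sigma$ *interior* if its values lie in a compact subset of $(\kappa,1/\kappa)$. The density of one observed unit is $p_{\theta,\sigma}$. Fix $\alpha\in(0,1/2)$.

**Definition 1 (Honesty).** A confidence set $R_n\subseteq\Theta$ is *honest* if it contains $\theta$ with probability at least $1-\alpha$ under every $p_{\theta,\sigma}$. An interval for $a^{\mathsf T}\theta$ is *asymptotically honest near $\theta_0$* if its lowest coverage, over $\sigma\in\Sigma$ and $\theta$ in a neighbourhood of $\theta_0$, has limit inferior at least $1-\alpha$.

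### 2.2 Protected modules

For $W\subseteq V$, let $\mathrm{lat}(W)$ be the set of latent nodes that reach $W$ by a directed path through latent nodes only. Let $\mathrm{fa}(W)$ consist of $W$ and the observed parents of $W\cup\mathrm{lat}(W)$. Apart from global parameters, $\mathrm{fa}(W)\cup\mathrm{lat}(W)$ is the module that Liu and Goudie (2025, Rule 1) build from $W$. Its likelihood is the *kernel*

$$Q_{\theta,\sigma}[W](x)=\int\prod_{v\in W}k_v(x_v\mid x_{\mathrm{pa}(v)})\prod_{l\in L}k_l(dx_l\mid x_{\mathrm{pa}(l)}).$$

Here the observed values are held fixed, and $k_s=\sigma_s$ for $s\in S$. Thus $Q_{\theta,\sigma}[V]=p_{\theta,\sigma}$. For $W\subseteq A$ the kernel does not involve $\sigma$, and we write $Q_\theta[W]$. After the unit-level latent variables are integrated out, the Liu–Goudie posterior of the trusted module is

$$\pi_{\mathrm{LG}}(\theta)\propto\pi(\theta)\prod_{i=1}^nQ_\theta[A](x^{(i)}).\tag{1}$$

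Among observed nodes we write $u\to v$ if $u\in\mathrm{fa}(v)\setminus\{v\}$, and we define ancestors by these arrows. A node $h\in W$ is a *sink* of $W$ if $h\notin\mathrm{fa}(W\setminus h)$.

**Definition 2 (Links).** Two observed nodes $u\ne v$ are *linked*

- *overtly* if $\mathrm{lat}(u)\cap\mathrm{lat}(v)\neq\emptyset$;
- *covertly* if both are suspect and $\mathrm{fa}(u)\cap\mathrm{fa}(v)$ contains a continuous node.

A set is *connected* if it is connected by links. The *districts* of $W$ are its connected components.

**Definition 3 (Protected sets).** The set $V$ is *reachable*. If $W$ is reachable, then so is each district of $W$, and so is $W\setminus h$ for each sink $h$ of $W$. A non-empty connected reachable set is *intrinsic*. An intrinsic set, and its module, is *protected* if the set lies in $A$. Otherwise it is *exposed*.

Without covert links, these are the intrinsic sets of Richardson et al. (2023). The next rule decides in polynomial time whether a given node belongs to a protected set.

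**Rule 1 (Identifying influence).** Given $v\in V$, start from $W=V$ and repeat two steps until $W$ stops changing. First keep only $v$ and its ancestors within $W$. Then keep only the district of $v$. Call the result $\langle v\rangle$. Then $v$ lies in a protected set if and only if $\langle v\rangle\cap S=\emptyset$.

**Example 1.** A behaviour $B$ affects an exposure $M$, which affects an outcome $Y$. A latent frailty $U$ affects $B$ and $Y$. If $S=\{B\}$, the intrinsic sets are $\{B\}$, $\{M\}$, $\{Y\}$ and $\{B,Y\}$, and the protected ones are $\{M\}$ and $\{Y\}$. If $S=\{B,M\}$ and $B$ is discrete, then $\{Y\}$ is still protected. If $S=\{B,M\}$ and $B$ is continuous, then $B$ and $M$ are covertly linked and no set is protected.

We call a family $(Q[W])_{W\subseteq V}$ of bounded functions, not necessarily positive, a *system* if the following hold almost everywhere.

- (K1) $Q[\emptyset]=1$, and $Q[W]$ depends only on $x_{\mathrm{fa}(W)}$.
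- (K2) $\int Q[W]\,d\lambda_h=Q[W\setminus h]$ for each sink $h$ of $W$.
- (K3) $Q[W\cup W']=Q[W]\,Q[W']$ whenever $W$ and $W'$ are disjoint and no link joins them.

Weak\* convergence means weak\* convergence in $L^\infty(\lambda)$.

**Lemma 1.**

1. Each $Q_{\theta,\sigma}$ is a system.
2. Suppose that $\theta_j\to\theta$, that $\sigma_j\in\Sigma$, and that $Q_{\theta_j,\sigma_j}[W]\to Q[W]$ weak\* for every $W$. Then $Q$ is a system, and $Q[W]=Q_\theta[W]$ for $W\subseteq A$.
3. If $Q$ is a system with $Q[V]$ bounded away from zero, then for each reachable $W$ the kernel $Q[W]$ is bounded away from zero and is determined by $Q[V]$.

Parts 1 and 3 are essentially due to Tian and Pearl (2002). Part 2 is the reason for covert links: they account for every factorisation that can be lost in a weak limit.

### 2.3 What can be protected

We first describe how two systems can differ. For intrinsic $C$, let $\mathcal D_C$ be the space of bounded functions of $x_{\mathrm{fa}(C)}$ that integrate to zero against $\lambda_h$ for each sink $h$ of $C$. Given a system $Q$ and $f=(f_C)$ with $f_C\in\mathcal D_C$, put

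$$Q^f[W]=\sum_{F}\ \Big(\prod_{C\in F}f_C\Big)\,Q\Big[W\setminus\bigcup F\Big].\tag{2}$$

The sum is over all families $F$ of pairwise disjoint intrinsic subsets of $W$, including the empty family.

**Lemma 2.** $Q^f$ is a system. For any system $Q'$ there is a unique $f$ with $Q^f[W]=Q'[W]$ for all reachable $W$. For fixed $Q$, the coordinate $f_C$ depends only on the kernels $Q'[C']$ with $C'\subseteq C$ intrinsic. It vanishes if all of these equal $Q[C']$.

A particular model may have special features, such as a very small latent state space, that no graphical rule can exploit. As is usual in completeness theorems, the converse must therefore allow a choice of model. We need only a choice that leaves the analyst's likelihood intact.

**Definition 4 (Refinement).** A *refinement* of a model is a model on the same DAG whose latent variables have additional coordinates, subject to one condition. For every $\theta$, and every $\sigma$ that ignores the new coordinates, all kernels and the joint law of the original observed and latent variables are unchanged. The set $\Sigma$ of the refinement also contains the suspect mechanisms that use the new coordinates.

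**Lemma 3.** Fix a model, an interior $\sigma_0$ and a level $N\ge1$. There are a refinement and a number $\rho>0$ with the following property. Let $f_C=0$ for protected $C$. For exposed $C$, let $f_C\in\mathcal D_C$ be a step function of level $N$ with $\|f_C\|_\infty\le\rho$. Then, for every $\theta$, the density $Q^f_{\theta,\sigma_0}[V]$ is a weak\* limit of densities of the refinement with the same $\theta$.

In words, the suspect mechanisms alone can move every exposed coordinate.

**Theorem 1.**

1. In every model there are honest sets $R_n$ and constants $\omega_n\to0$ such that
$$\|Q_\theta[C]-Q_{\theta'}[C]\|_1\le\omega_n$$
for all $\theta,\theta'\in R_n$ and all protected $C$.
2. Suppose that, for some interior $\sigma_0$, all kernels $Q_{\theta,\sigma_0}[W]$ are step functions of a common level. This always holds when the observed nodes are discrete. Then the model has a refinement with the following property. Let $\theta'$ be sufficiently close to $\theta$ and have the same protected kernels. For every $n$, any set that is honest for the refinement contains both $\theta$ and $\theta'$ with probability at least $1-2\alpha$ under $p_{\theta',\sigma_0}$.

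**Corollary 1.** Part 1 of Theorem 1 holds with $A$ in place of $C$, for every model on $G$, if and only if every district of $A$ is protected.

This settles when the trusted module as a whole can be shielded by any method at all. When it cannot, smaller protected modules may still be informative.

### 2.4 How much information survives

Fix $\theta_0$ in the interior of $\Theta$ and $\sigma_0\in\Sigma$. Write $Q=Q_{\theta_0,\sigma_0}$ and $p=Q[V]$. In this section and in Theorem 3, assume that each map $\theta\mapsto Q_{\theta,\sigma_0}[W]$ is differentiable at $\theta_0$ in $L^2(\lambda)$. Let $\ell=\nabla_\theta Q[V]/p$ be the score.

Let $T$ be the closed subspace of $L^2(p)$ spanned by the functions

$$f_C\,Q[V\setminus C]/p,\qquad C\text{ exposed},\quad f_C\in\mathcal D_C .$$

With $\Pi_T$ the orthogonal projection onto $T$, define

$$I^*=E_p\big[(\ell-\Pi_T\ell)(\ell-\Pi_T\ell)^{\mathsf T}\big],\qquad v^*(a)=\sup_{u:\,a^{\mathsf T}u=1}\frac1{u^{\mathsf T}I^*u}\quad(a\neq0).$$

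When $I^*$ is invertible, $v^*(a)=a^{\mathsf T}(I^*)^{-1}a$. Let $z$ be the $1-\alpha/2$ quantile of the standard normal distribution.

**Theorem 2.**

1. We have $u^{\mathsf T}I^*u=0$ if and only if $u^{\mathsf T}\nabla Q_{\theta_0}[C]=0$ for every protected $C$.
2. Let $\sigma_0$ be interior and $0<c<z\sqrt{v^*(a)}$. There is a refinement for which no interval for $a^{\mathsf T}\theta$ is both asymptotically honest near $\theta_0$ and, with probability tending to one under $p$, of half-length at most $c/\sqrt n$.

No step-function assumption is needed here. In particular, suppose that Rule 1 finds a suspect node in $\langle v\rangle$. Then a parameter that enters only the mechanism of $v$ has $v^*=\infty$ in every such model.

We can now assess the existing cut distribution.

**Corollary 2.** If no link joins $A$ to $S$, then $I^*$ is the Fisher information of the likelihood in (1).

Thus the usual cut loses nothing when the modules share no unit-level latent variable. With shared latent variables it may not even be consistent.

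**Proposition 1.** The expectation of $\log Q_\theta[A]$ is maximised at the true parameter, for every model and every $\sigma$, if and only if no district $D$ of $A$ is linked to an ancestor of $D$ outside $D$. When this condition fails, there is a correctly specified model in which (1) concentrates at a wrong value.

### 2.5 The complete cut posterior

From now on all observed nodes are discrete, so each $\mathcal D_C$ is finite-dimensional. Let $\mathbf 1$ be the system whose kernels all equal one.

**Rule 2 (Complete cut).** Express the model in the coordinates of Lemma 2 relative to $\mathbf 1$. For protected $C$, keep the coordinate $f_C=f_C(\theta)$, which is a function of the protected kernels. For exposed $C$, replace it by a free parameter $f_C=g_C\in\mathcal D_C$. Put

$$p_{\theta,g}=\mathbf 1^f[V]=\sum_F\prod_{C\in F}f_C,\qquad\Omega=\{(\theta,g):p_{\theta,g}>0\}.$$

Choose a bounded, continuous and positive prior density $\pi$ on $\Omega$. The *complete cut posterior* is

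$$\pi^*(\theta)\propto\int\pi(\theta,g)\prod_{i=1}^np_{\theta,g}(x^{(i)})\,dg .$$

No model for the suspect nodes appears, and the likelihood has no intractable normalising constant. If no link joins $A$ to $S$, then $p_{\theta,g}$ is $Q_\theta[A]$ times a function of $g$. A product prior then gives exactly (1).

We need the protected kernels to identify the parameter.

> **(I)** The map $\theta\mapsto(Q_\theta[C])_{C\text{ protected}}$ is injective on $\Theta$. On the interior of $\Theta$ it is continuously differentiable with injective derivative.

**Theorem 3.** Assume (I). Under $p_{\theta_0,\sigma_0}$, for any $\sigma_0\in\Sigma$, there are estimators $\hat\theta_n$ such that

$$\big\|\pi^*-N\big(\hat\theta_n,(nI^*)^{-1}\big)\big\|_{\mathrm{TV}}\to0\ \text{ in probability},\qquad\sqrt n(\hat\theta_n-\theta_0)\Rightarrow N\big(0,(I^*)^{-1}\big).$$

Equal-tailed credible intervals for $a^{\mathsf T}\theta$ are asymptotically honest near $\theta_0$, for the model and for each of its refinements. Their half-length is $(z\sqrt{v^*(a)}+o_P(1))/\sqrt n$, so they attain the bound of Theorem 2.

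### 2.6 Multiple-module case

Partition $V$ into $A_1,\dots,A_K$, in decreasing order of trust. Let $\theta=(\theta_1,\dots,\theta_K)$ range over a product of compact sets. Write $A_{\le j}=A_1\cup\dots\cup A_j$, and suppose that the mechanisms of $A_{\le j}\cup\mathrm{lat}(A_{\le j})$ involve only $\theta_{\le j}$. Let $\pi_j^*$ be the complete cut posterior of $\theta_{\le j}$ with trusted set $A_{\le j}$. Define

$$\pi_{\mathrm{cut}}(\theta)=\prod_{j=1}^K\pi^*_j(\theta_j\mid\theta_{<j}).$$

**Theorem 4.** Suppose that the observed density is positive and that the mechanisms of $A_{\le k}\cup\mathrm{lat}(A_{\le k})$ are correctly specified, with an interior true value $\theta_{0,\le k}$. Suppose that (I) holds for each $j\le k$. Then, whatever the other mechanisms on $G$ may be, there are estimators $\tilde\theta_n$ and a positive definite matrix $\Gamma$ with two properties. The $\theta_{\le k}$-marginal of $\pi_{\mathrm{cut}}$ is within $o_P(1)$ of $N(\tilde\theta_n,\Gamma/n)$ in total variation, and

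$$\sqrt n(\tilde\theta_n-\theta_{0,\le k})\Rightarrow N(0,\Gamma).$$

The analyst does not need to know $k$. One distribution is calibrated for every correctly specified initial block of modules.

## 3 Illustrative examples

### 3.1 A suspect node upstream of a shared latent variable

In Example 1, let all variables take values $\pm1$, with $U$ a fair sign. For small $\varepsilon$ take

$$\sigma_B=1+\varepsilon ub,\qquad k_M=1+\varepsilon bm,\qquad k_{Y,\theta}=1+\varepsilon uy+\theta my .$$

Then $p=(1+\varepsilon bm)(1+\theta my+\varepsilon^2by)$ and $Q_\theta[Y]=1+\theta my$. With $S=\{B\}$, the posterior (1) concentrates at $E[MY]=\theta+\varepsilon^3$, although every mechanism is correct. Rule 2 instead uses

$$p_{\theta,g}=(1+\varepsilon bm)\big\{(1+g_1b)(1+\theta my)+by(g_2+g_3m)\big\}.$$

By Theorem 3, the resulting posterior is consistent and efficient whatever the mechanism of $B$.

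### 3.2 A covert link

Keep $k_{Y,\theta}$, let $B$ be continuous, and take $S=\{B,M\}$. For each fixed $\sigma$, the front-door formula (Pearl, 1995) identifies $\theta$. Now let $r_j(b)$ be the $j$th binary digit of $b$, coded as $\pm1$, and take

$$\theta=0,\qquad\sigma_B=1+\varepsilon u\,r_j(b),\qquad\sigma_M=1+\varepsilon m\,r_j(b).$$

The observed density is $(1+\varepsilon m\,r_j(b))(1+\varepsilon^2y\,r_j(b))$. As $j\to\infty$ it converges weak\* to $1+\varepsilon^3my$. This limit is the density produced by $\theta=\varepsilon^3$ and uniform suspect mechanisms. Hence no honest procedure separates $\theta=0$ from $\theta=\varepsilon^3$, at any sample size. Information about $U$ has reached $M$ through a remote digit of $B$.

### 3.3 Using a suspect node without trusting it

Let a fair binary treatment $X$ affect a binary outcome $Y$. Let a latent variable affect both $Y$ and a suspect discrete biomarker $Z$. Put $\theta_x=P(Y=1\mid X=x)$. The posterior (1) is consistent, but it ignores $Z$.

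The family $p_{\theta,g}$ consists of all positive laws with these values of $\theta_x$ in which $X$ is fair and independent of $Z$. Its maximum likelihood estimator is the post-stratified mean. By the usual variance formula (Hahn, 1998), the complete cut lowers the asymptotic variance for $\theta_1-\theta_0$ by $\mathrm{Var}\{\mu_0(Z)+\mu_1(Z)\}$, where $\mu_x(z)=E[Y\mid X=x,Z=z]$. The gain requires no model for $Z$.

## 4 Conclusion

The information that withstands arbitrary misspecification is that of the protected modules. These are found from the DAG after covert links have been added. The criterion shows when the existing cut is optimal and when no method can succeed. For discrete observations, Rule 2 gives the best possible replacement.

The results have limits. We assume bounded densities and identically distributed units, and we take the parent sets of the suspect nodes to be correct. Doubt about a parent set can be expressed by adding edges to $G$. The converses are local, since distant parameter values may be separated by inequality constraints. The number of parameters in Rule 2 can grow exponentially with the size of a district. Finally, for continuous variables on a general DAG we prove uniform consistency and the lower bound, but not that the bound is attained. That question remains open.

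## Appendix A. Proofs

We repeatedly use the following fact. If uniformly bounded densities $p_j$ converge weak\* to $p$, then $p_j^{\otimes n}\to p^{\otimes n}$ weak\*, because sums of product functions are dense in $L^1$. Consequently, **a lower bound on the probability of an event passes to weak\* limits of the sampling density.**

### A.1 Proof of Lemma 1 and Rule 1

*Part 1.* Latent nodes outside $\mathrm{lat}(W)$ integrate out of $Q[W]$, which gives (K1). If $h$ is a sink of $W$, then $x_h$ appears only in $k_h$, which gives (K2). If no link joins $W$ and $W'$, then $\mathrm{lat}(W)$ and $\mathrm{lat}(W')$ are disjoint. The integral then factorises, which gives (K3).

*Part 2.* Let $M_\theta$ be the joint law on $G$ obtained by giving each observed node outside $W\cap A$ the law $\lambda_v$. Comparing the mechanisms one node at a time and using dominated convergence shows that $M_\theta$ is continuous in total variation. The measure $Q_{\theta,\sigma}[W]\lambda$ is the observed marginal of $\big(\prod_{s\in W\cap S}\sigma_s\big)M_\theta$. Hence

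$$\sup_\sigma\|Q_{\theta_j,\sigma}[W]-Q_{\theta,\sigma}[W]\|_1\to0 .\tag{3}$$

This proves the claim for $W\subseteq A$, and it allows us to assume that $\theta_j=\theta$. Write $Q_j=Q_{\theta,\sigma_j}$. Properties (K1) and (K2) are preserved by weak\* limits, so it remains to prove (K3).

Let $E=\mathrm{fa}(W\cap S)$ and $U=\mathrm{lat}(W\cap S)$. The set $U$ contains all its latent parents, and its observed parents lie in $E$. Therefore

$$Q_j[W](x)=\int a_j(x_E,u)\,\Phi(x,u)\,\mu(du\mid x_E).$$

Here $\mu$ is the kernel of the latent variables in $U$, and $a_j$ is the product of the suspect mechanisms in $W$. The function $\Phi$ is the product of the trusted mechanisms in $W$, integrated over the remaining latent variables. Both $a_j$ and $\Phi$ are uniformly bounded, and neither $\Phi$ nor $\mu$ depends on $j$.

Let $\mathsf E_N$ average over level-$N$ cells in the coordinates outside $E$. By martingale convergence,

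$$\sup_j\|\mathsf E_NQ_j[W]-Q_j[W]\|_1\le\kappa^{-|S|}\iint|\mathsf E_N\Phi-\Phi|\,d\mu\,d\lambda\longrightarrow0\qquad(N\to\infty).\tag{4}$$

Define $E'$ and $\mathsf E'_N$ in the same way for $W'$.

Since no covert link joins $W$ and $W'$, the set $E\cap E'$ contains only discrete nodes. On each level-$N$ cell, the functions $\mathsf E_NQ_j[W]$ and $\mathsf E'_NQ_j[W']$ therefore depend on disjoint sets of coordinates. By Fubini's theorem, their product converges weak\* to $\mathsf E_NQ[W]\cdot\mathsf E'_NQ[W']$. Letting $N\to\infty$ and using (4) gives $Q_j[W]Q_j[W']\to Q[W]Q[W']$. The left side equals $Q_j[W\cup W']$, so (K3) holds.

*Part 3.* We use induction along the construction of a reachable set. Deletion of a sink is covered by (K2). Let $D$ be a district of $W$. List $W$ in topological order as $w_1,w_2,\dots$, and put $W_i=\{w_1,\dots,w_i\}$. By (K2), each $Q[W_i]$ is a marginal of $Q[W]$. By (K3), $Q[W_i]=Q[W_i\cap D]\,Q[W_i\setminus D]$. Telescoping gives

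$$Q[D]=\prod_{i:\,w_i\in D}\frac{Q[W_i]}{Q[W_{i-1}]} .\tag{5}$$

*Rule 1.* Non-ancestors of $v$ can be removed by deleting sinks, so $\langle v\rangle$ is intrinsic. Every other member of $\langle v\rangle$ has a child in $\langle v\rangle$. Thus, starting from a superset of $\langle v\rangle$, neither deleting a sink other than $v$ nor passing to the district of $v$ removes a member of $\langle v\rangle$. Every reachable set that contains $v$ therefore contains $\langle v\rangle$. ∎

### A.2 Proof of Lemma 2

Property (K1) for $Q^f$ is immediate. Property (K3) holds because a connected subset of $W\cup W'$ lies in $W$ or in $W'$.

For (K2), let $h$ be a sink of $W$ and consider one term of (2). If $h\in C\in F$, then only $f_C$ depends on $x_h$, and it integrates to zero. Otherwise only the last factor depends on $x_h$, and integration removes $h$ from it. The surviving terms sum to $Q^f[W\setminus h]$.

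We construct $f$ by induction on the size of a reachable set $W$. Let $f^-$ consist of the coordinates already constructed for smaller sets, with all other coordinates zero.

If $W$ is not connected, its districts are smaller reachable sets, and (K3) gives $Q^{f^-}[W]=Q'[W]$. If $W$ is intrinsic, equality at $W$ forces

$$f_W=Q'[W]-Q^{f^-}[W].$$

This function depends only on $x_{\mathrm{fa}(W)}$. For a sink $h$, its integral against $\lambda_h$ is $Q'[W\setminus h]-Q^{f^-}[W\setminus h]$, which vanishes by induction. Hence $f_W\in\mathcal D_W$. The remaining claims follow from this recursion. ∎

### A.3 Proof of Lemma 3

*Step 1: a spanning set.* We show that the level-$N$ step functions in $\mathcal D_C$ are spanned by products $\prod_{v\in C}\delta_v$, where $\delta_v$ is a level-$N$ step function of $x_{\mathrm{fa}(v)}$ with $\int\delta_v\,d\lambda_v=0$.

They are certainly spanned by products $\prod_{u\in\mathrm{fa}(C)}\varphi_u(x_u)$ in which $\varphi_h$ has mean zero for each sink $h$ of $C$. Given such a product, start with $\delta_h=\varphi_h$ for each sink. For each other $v\in C$, start with $\delta_v=\psi_v$, where $\psi_v(x_v)$ is a step function with mean zero and no zeros.

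The factors left over are $\varphi_u/\psi_u$ for non-sinks $u\in C$, and $\varphi_u$ for $u\notin C$. Each such $u$ has a child $v\in C$. Multiply the leftover factor into $\delta_v$. This preserves $\int\delta_v\,d\lambda_v=0$.

*Step 2: the construction.* For each exposed $C$, choose finitely many spanning products. Index all of them by $\gamma$, with sets $C_\gamma$ and factors $\delta_{\gamma,v}$. For each $\gamma$, choose a spanning tree of links on $C_\gamma$ and a root in $C_\gamma\cap S$. Give every edge $\{u,v\}$ of every tree its own sign, as follows.

- If the link is overt, use a new fair sign, drawn at a node of $\mathrm{lat}(u)\cap\mathrm{lat}(v)$.
- Otherwise choose a continuous node $y\in\mathrm{fa}(u)\cap\mathrm{fa}(v)$ and use the digit $r_{j+i}(x_y)$. Here $j\ge N$, and $i\geq1$ is an index specific to the edge.

Let each latent node also copy its observed parents and the new coordinates of its latent parents. Each observed node $v$ can then read $x_{\mathrm{fa}(v)}$ and the signs of all tree edges at $v$. Let $\chi_{\gamma,v}$ be the product of the signs at $v$ in tree $\gamma$. Define

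$$\tilde k_v=k_v+\varepsilon\sum_{\gamma:\,v\in C_\gamma}t_{\gamma,v}\,\chi_{\gamma,v}\,\delta_{\gamma,v}.\tag{6}$$

Here $k_s=\sigma_{0,s}$ for $s\in S$. The coefficient $t_{\gamma,v}$ equals $t_\gamma\in[-1,1]$ at the root and $1$ elsewhere.

Each summand integrates to zero in $x_v$. If $\chi_{\gamma,v}$ contains digits of $x_v$, this is because they are distinct digits beyond level $N$. Otherwise it is because $\int\delta_{\gamma,v}\,d\lambda_v=0$. For small $\varepsilon$, the trusted mechanisms (6) therefore form a model, and the suspect mechanisms (6) lie in $\Sigma$. Roots and both ends of covert edges are suspect, so the trusted mechanisms depend on neither $t$ nor $j$.

*Step 3: the expansion.* Expand $\prod_{v\in W}\tilde k_v$. A term is specified by the disjoint sets $V_\gamma\subseteq C_\gamma\cap W$ of nodes that contribute summand $\gamma$. Its signs multiply to the product of the signs of those edges that have exactly one end in the corresponding $V_\gamma$. Such an edge exists unless every $V_\gamma$ is $\emptyset$ or $C_\gamma$.

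If one of these edges is overt, the term vanishes on averaging over its sign. If all of them are covert, the term is a fixed bounded function times a non-empty product of distinct digits beyond level $j$. That product is orthogonal to all level-$j$ step functions, so the term tends to zero weak\* as $j\to\infty$. Hence the new kernel of $W$ converges weak\* to

$$\sum_{F}\ \prod_{\gamma\in F}\Big(t_\gamma\,\varepsilon^{|C_\gamma|}\prod_{v\in C_\gamma}\delta_{\gamma,v}\Big)\ Q_{\theta,\sigma_0}\Big[W\setminus\bigcup_{\gamma\in F}C_\gamma\Big],\tag{7}$$

where $F$ ranges over sets of indices whose $C_\gamma$ are disjoint subsets of $W$. Without covert edges, the kernel equals (7) exactly.

Expression (7) is $Q^f_{\theta,\sigma_0}[W]$ with

$$f_C=\varepsilon^{|C|}\sum_{\gamma:\,C_\gamma=C}t_\gamma\prod_{v\in C}\delta_{\gamma,v}.$$

By Step 1, these coordinates cover a neighbourhood of zero in the required space.

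Finally, suppose that the suspect nodes use any mechanisms that ignore the new coordinates. Then every $V_\gamma$ lies in $A$, so it omits the root. A non-empty $V_\gamma$ has a boundary edge with a trusted end, and that edge is overt. Thus only the term with all $V_\gamma$ empty survives averaging over the signs, even before the original latent variables are integrated out. The new model is therefore a refinement. ∎

### A.4 Proof of Theorem 1 and Corollary 1

*Part 1.* Enumerate the cells of all levels as $H_1,H_2,\dots$, and put

$$\Delta(P,P')=\sum_i2^{-i}|P(H_i)-P'(H_i)|.$$

The empirical law $\mathbb P_n$ of a sample from $P$ satisfies $E\,\Delta(\mathbb P_n,P)\le1/(2\sqrt n)$. By Markov's inequality, the set

$$R_n=\Big\{\theta:\ \inf_{\sigma\in\Sigma}\Delta(\mathbb P_n,p_{\theta,\sigma})\le\frac1{\alpha\sqrt n}\Big\}$$

is honest. Any $\theta,\theta'\in R_n$ admit $\sigma,\sigma'$ with $\Delta(p_{\theta,\sigma},p_{\theta',\sigma'})\le3/(\alpha\sqrt n)$.

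Suppose that no sequence $\omega_n\to0$ works. Then there are a protected set $C$ and sequences $(\theta_j,\sigma_j)$ and $(\theta'_j,\sigma'_j)$ whose densities approach each other in $\Delta$, while $\|Q_{\theta_j}[C]-Q_{\theta_j'}[C]\|_1$ stays away from zero. Pass to a subsequence along which $\theta_j\to\theta$, $\theta_j'\to\theta'$, and all kernels converge weak\*.

By part 2 of Lemma 1, both limits are systems. They have the same $V$-kernel, which is bounded away from zero. By part 3 of Lemma 1, $Q_\theta[C]=Q_{\theta'}[C]$. This contradicts (3).

*Part 2.* Take the refinement of Lemma 3 at the common level. Let $f$ be the coordinates of $Q_{\theta',\sigma_0}$ relative to $Q_{\theta,\sigma_0}$. By Lemma 2, they are step functions of that level, and they vanish on protected sets. By (3) and the recursion in A.2, they tend to zero as $\theta'\to\theta$.

Lemma 3 now shows that $p_{\theta',\sigma_0}$ is a weak\* limit of densities with parameter $\theta$. Under $p_{\theta',\sigma_0}$, an honest set therefore contains $\theta$ with probability at least $1-\alpha$. It also contains $\theta'$ with probability at least $1-\alpha$.

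*Corollary 1.* Sufficiency follows from $Q_\theta[A]=\prod_DQ_\theta[D]$, where $D$ ranges over the districts of $A$.

For necessity, let $D$ be a district of $A$ that is not protected. For each $v$, fix a non-zero step function $e_v(x_v)$ with mean zero and values in $\{-1,0,1\}$. Write $e_D=\prod_{v\in D}e_v$. Start from mechanisms equal to one, and apply (6) with a single tree on $D$. Take $\delta_v=e_v$, a trusted root, and $t=\theta\in[-1,1]$.

All links in $D$ are overt. By (7), $Q_\theta[W]=1+\theta\varepsilon^{|D|}e_D$ if $D\subseteq W$, and $Q_\theta[W]=1$ otherwise. A protected set is a connected subset of $A$, so it could contain $D$ only by being equal to $D$. Thus the protected kernels are constant in $\theta$, whereas $Q_\theta[A]$ is not. Part 2 gives the required model. ∎

### A.5 Proof of Theorem 2 and Corollary 2

A *variation* is a family $(q_W)$ in $L^2(\lambda)$, indexed by reachable sets, that satisfies the linearised identities:

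- $q_\emptyset=0$, and $q_W$ depends only on $x_{\mathrm{fa}(W)}$;
- $\int q_W\,d\lambda_h=q_{W\setminus h}$ for each sink $h$ of $W$;
- $q_W=\sum_Dq_D\prod_{D'\ne D}Q[D']$, where $D$ and $D'$ range over the districts of $W$.

The definition involves only reachable kernels. The derivative of a uniformly bounded family of systems whose reachable kernels pass through those of $Q$ is a variation.

**Lemma 4.** For a variation $q$, we have $q_V/p\in T$ if and only if $q_C=0$ for all protected $C$.

*Proof.* Define $f_C$ recursively by imposing

$$q_W=\sum_{C\subseteq W\text{ intrinsic}}f_C\,Q[W\setminus C]\tag{8}$$

for intrinsic $W$. We show by induction on $|W|$ that (8) holds for all reachable $W$, and that each $f_W$ integrates to zero in every sink of $W$.

For disconnected $W$, (8) follows from the product rule and (K3). For intrinsic $W$ with a sink $h$, integrate (8) against $\lambda_h$. The terms with $h\in C\subsetneq W$ vanish. The terms with $h\notin C$ sum to $q_{W\setminus h}$, which is also the integral of the left side. Hence $\int f_W\,d\lambda_h=0$. Averaging over cells shows that $f_W$ is an $L^2$ limit of step functions in $\mathcal D_W$.

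If $q$ vanishes on protected sets, then so does $f$, and (8) gives $q_V/p\in T$.

For the converse, let $f$ be bounded and differentiate (5) along $Q^{tf}$ at $t=0$. This gives

$$\frac{q_D}{Q[D]}=\sum_{i:\,w_i\in D}\Big(\frac{q_{W_i}}{Q[W_i]}-\frac{q_{W_{i-1}}}{Q[W_{i-1}]}\Big).$$

By (8) and density, this holds for every variation. So for each intrinsic $C$ there is a bounded linear operator that maps $q_V$ to $q_C$ for every variation. If $C$ is protected, the operator annihilates $f_{C'}Q[V\setminus C']$ for each exposed $C'$, because $C'\not\subseteq C$. It therefore annihilates $pT$. ∎

*Part 1 of Theorem 2.* Apply Lemma 4 to $q_W=u^{\mathsf T}\nabla Q[W]$.

*Part 2.* Choose $u$ with $a^{\mathsf T}u=1$ and $u^{\mathsf T}I^*u<z^2/c^2$. By density, there are step functions $f_C$, vanishing for protected $C$, such that

$$\xi=u^{\mathsf T}\ell+\sum_Cf_C\,Q[V\setminus C]/p\qquad\text{satisfies}\qquad J:=E_p\xi^2<z^2/c^2 .$$

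Take the refinement of Lemma 3 at their level. For small $|t|$, put

$$p_t=Q^{tf}_{\theta_0+tu,\sigma_0}[V].$$

Each $p_t$ is a weak\* limit of densities of the refinement with parameter $\theta_0+tu$. The family is uniformly bounded away from zero and has $L^2$ derivative $p\xi$ at $t=0$. It is therefore differentiable in quadratic mean, with Fisher information $J$.

Suppose that an interval has both of the stated properties, and let $m_n$ be its midpoint. Honesty passes to the family $p_t$. By contiguity, the bound on the half-length also holds under $p_{h/\sqrt n}$. Hence, for each fixed $h$,

$$\limsup_n P_{h/\sqrt n}\big(|\sqrt n(m_n-a^{\mathsf T}\theta_0)-h|>c\big)\le\alpha .\tag{9}$$

If $J=0$, the laws of the sample for $h=0$ and $h=3c$ merge in total variation. Then (9) is impossible, since $\alpha<1/2$.

If $J>0$, we use the local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11). It states that, in a family differentiable in quadratic mean with information $J>0$, the supremum over finite sets of $h$ of the limit inferior of the maximum risk is at least the risk of an $N(0,1/J)$ error, for any bowl-shaped loss. For the loss $1\{|x|>c\}$, this gives

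$$\alpha\ge P\big(|N(0,1)|>c\sqrt J\big)>\alpha,$$

a contradiction. ∎

*Corollary 2.* For each $\theta$, the family $W\mapsto Q_\theta[W\cap A]\,Q[W\cap S]$ is a system. Its derivative is a variation with $V$-component $p\ell_A$, where $\ell_A=\nabla\log Q_{\theta_0}[A]$. This variation agrees with $\nabla Q$ on subsets of $A$, so $\ell-\ell_A\in T$ by Lemma 4.

Every exposed $C$ lies in $S$. By (K2), the $V$-kernel of any system integrates to one. Lemma 2 then gives

$$\int f_C\,Q_\theta[A]\,Q[S\setminus C]\,d\lambda=0\quad\text{for all }\theta.$$

Differentiating shows that $\ell_A\perp T$. Thus $\ell-\Pi_T\ell=\ell_A$. ∎

### A.6 Proof of Proposition 1

Suppose that the condition holds. For a district $D$ of $A$, let $H$ consist of $D$ and its ancestors. The marginal density of $x_H$ is $Q_{\theta_0}[D]\,Q_{\theta_0,\sigma}[H\setminus D]$. By Jensen's inequality,

$$E\log\frac{Q_\theta[D]}{Q_{\theta_0}[D]}\le\log\int Q_\theta[D]\,Q_{\theta_0,\sigma}[H\setminus D]\,d\lambda=0 .$$

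The last integral is evaluated by removing the sinks of $H$ in turn. Summing over $D$ proves sufficiency.

Now suppose that an ancestor $b\notin D$ is linked to $D$. The link is overt. Moreover $b\in S$, because $D$ is a district of $A$. Take a shortest path

$$b=u_0\to u_1\to\dots\to u_k\to v_0\in D .$$

With $e_v$ as in A.4, give $u_i$ the mechanism $1+\varepsilon e_{u_i}e_{u_{i-1}}$ for $1\le i\le k$. Give all other observed nodes the mechanism one. Apply (6) with two trees:

- one on $D$, with $t=\theta$, with $\delta_{v_0}=e_{v_0}e_{u_k}$, and with $\delta_v=e_v$ otherwise;
- one on $D\cup\{b\}$, with $t=1$ and $\delta_v=e_v$.

Put $y=e_{u_k}e_D$. By (7),

$$p_\theta=\big(1+\theta\varepsilon^{|D|}y+\varepsilon^{|D|+1}e_be_D\big)\prod_{i=1}^k(1+\varepsilon e_{u_i}e_{u_{i-1}}).$$

The kernel $Q_\theta[A]$ is $1+\theta\varepsilon^{|D|}y$ times a factor free of $\theta$. Under $\theta_0=0$,

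$$Ey=\varepsilon^{|D|+k+1}\prod_{v\in D\cup\{u_0,\dots,u_k\}}\int e_v^2\,d\lambda_v>0 .$$

The expected log-likelihood is thus strictly concave, with positive derivative at $0$. By the uniform law of large numbers, (1) concentrates at its maximiser for any prior of full support. That maximiser is positive. ∎

### A.7 Proof of Theorem 3

Write $\eta=(\theta,g)$. By Lemma 2, every density of the model or of a refinement equals some $p_\eta$ with the true $\theta$. The protected kernels of the system defining $p_\eta$ are the $Q_\theta[C]$.

On $\Omega$, all reachable kernels are positive by Lemma 1 and normalised by (K2). They are therefore bounded. The coordinates are polynomials in these kernels, so $\Omega$ is bounded.

To obtain uniformity, we allow the true value $\eta_n$ to vary with $n$, with its $\theta$-component in a compact neighbourhood of $\theta_0$ inside the interior of $\Theta$. The true densities are uniformly positive. After passing to a subsequence, we may assume that $\eta_n$ converges to an interior point $\eta_0$ of $\Omega$.

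Near $p_{\eta_0}$, the intrinsic kernels are Lipschitz functions of the density, by (5). They determine $g$ polynomially, and they determine $\theta$ through (I). Together with the boundedness of $\Omega$, this gives $c_0>0$ such that, for large $n$,

$$\|p_\eta-p_{\eta_n}\|_1\ge c_0\|\eta-\eta_n\|\qquad\text{for all }\eta\in\Omega .\tag{10}$$

In particular, the derivative $\dot p$ of $p_\eta$ at $\eta_0$ is injective.

Let $\hat p$ be the empirical density and put $Z_n=\sqrt n(\hat p-p_{\eta_n})$. The likelihood is proportional to $\exp\{-n\,\mathrm{KL}(\hat p,p_\eta)\}$. Uniformly for bounded $h$, Taylor expansion gives

$$n\,\mathrm{KL}(\hat p,p_{\eta_n+h/\sqrt n})=\frac12\int\frac{(Z_n-\dot ph)^2}{p_{\eta_0}}\,d\lambda+o_P(1).$$

By Pinsker's inequality and (10), the left side is at least $c_1\|h\|^2-O_P(1)$ for some $c_1>0$ and all admissible $h$. Dominated convergence now shows that the posterior of $h=\sqrt n(\eta-\eta_n)$ is within $o_P(1)$ of $N(J^{-1}\zeta_n,J^{-1})$ in total variation, where

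$$J=\int\frac{\dot p^{\mathsf T}\dot p}{p_{\eta_0}}\,d\lambda,\qquad\zeta_n=\int\frac{Z_n\,\dot p^{\mathsf T}}{p_{\eta_0}}\,d\lambda\Rightarrow N(0,J).$$

Credible intervals therefore have limiting coverage $1-\alpha$ along every such sequence. This is asymptotic honesty.

It remains to identify the variance when the truth is $p_{\theta_0,\sigma_0}$. Derivatives in $g$ are variations that vanish on protected sets, so the $g$-scores lie in $T$. They are linearly independent, and their number is

$$\sum_{C\text{ exposed}}\dim\mathcal D_C\ge\dim T.$$

Hence they span $T$. The $\theta$-derivative of the expanded model agrees with $\nabla Q$ on protected sets. By Lemma 4, its score differs from $\ell$ by an element of $T$. The $\theta$-block of $J^{-1}$ is therefore $(I^*)^{-1}$. ∎

### A.8 Proof of Theorem 4

There are no covert links, so the intrinsic sets and the variations are the same for every $j$. Let $T_j$ be the space $T$ for the trusted set $A_{\le j}$. Then $T_1\supseteq T_2\supseteq\cdots$.

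The argument in A.7 applies to each $\pi_j^*$ with $j\le k$, since it uses only positivity of the true density and correctness of the protected kernels. Let $I^{(j)}$ be the efficient information of the $j$th expanded model. Let $\ell_j^*$ be its $\theta_j$-score minus the projection of that score onto $T_j$. Put

$$\zeta_j=n^{-1/2}\sum_{i=1}^n\ell_j^*(x^{(i)}).$$

In the coordinates $h=\sqrt n(\theta-\theta_0)$, the Gaussian approximation to $\pi_j^*(h_j\mid h_{<j})$ is described by

$$\sum_{i\le j}I^{(j)}_{ji}h_i=\zeta_j+\xi_j,\qquad\xi_j\sim N\big(0,I^{(j)}_{jj}\big).\tag{11}$$

The $L^1$ distance between two conditional densities, averaged over the marginal of either joint density, is at most twice the $L^1$ distance between the joint densities. Also, non-degenerate Gaussian laws with fixed covariances and tight centres are mutually contiguous. Induction on $j$ therefore shows that the product of the conditionals is within $o_P(1)$ of the law defined by (11), with independent $\xi_j$. That law is

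$$N\big(M^{-1}\zeta,\ M^{-1}DM^{-\mathsf T}\big),$$

where $M$ is block lower triangular with blocks $I^{(j)}_{ji}$, and $D$ is block diagonal with blocks $I^{(j)}_{jj}$.

It remains to show that $\zeta$ has covariance $D$. The diagonal blocks agree by definition. Let $i<j$. The kernels of subsets of $A_{\le i}$ do not involve $\theta_j$, so the $\theta_j$-score lies in $T_i$ by Lemma 4. Its projection onto $T_j\subseteq T_i$ also lies in $T_i$. Thus $\ell^*_j\in T_i$, whereas $\ell_i^*\perp T_i$. The off-diagonal blocks therefore vanish.

The central limit theorem gives the result with $\tilde\theta_n=\theta_{0,\le k}+M^{-1}\zeta/\sqrt n$ and $\Gamma=M^{-1}DM^{-\mathsf T}$. ∎
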